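# Profinite rigidity of twisted Alexander polynomials by the pigeonhole principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Ueki's profinite rigidity theorem for twisted Alexander polynomials. Both parts of the theorem follow from one sharper statement. The polynomial is determined up to $t\mapsto t^{-1}$ unless all its roots are roots of unity, in which case the roots may be raised to a common power prime to their orders. The arithmetic inputs are the pigeonhole principle, the product formula and Kronecker's theorem. We use no cyclic resultants, Iwasawa theory, transcendence theory or primitive divisors.

## 1. Introduction

### 1.1 Setting

Let $O=O_{F,S}$ be the ring of $S$-integers of a number field $F\subset\overline{\mathbb Q}$, where $S$ is finite. Put $\Lambda=O[t^{\pm1}]$ and write $\doteq$ for equality up to a unit of $\Lambda$. Roots of Laurent polynomials are nonzero and are listed with multiplicity. Fix an embedding $\overline{\mathbb Q}\subset\mathbb C_p$ for each prime $p$.

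Let $\pi$ be a finitely generated group, $\alpha:\pi\to t^{\mathbb Z}$ an epimorphism, and $\rho:\pi\to \mathrm{GL}_N(O)$ a representation. Let $\pi$ act on row vectors $x\in\Lambda^N$ by $x\cdot g=\alpha(g)\,x\rho(g)$. The $i$-th twisted Alexander module is
$$M=H_i(\pi;\Lambda^N)\cong H_i(\ker\alpha;\rho).$$
We do not assume that $M$ is torsion. Let $E$ be its first nonzero Fitting ideal. The *divisorial hull* $\widetilde E$ is the intersection of the principal fractional ideals containing $E$. When $\widetilde E$ is principal, a generator $\Delta$ is the *twisted Alexander polynomial*. These are the definitions of [U2] and its erratum.

Let $(\pi',\alpha',\rho')$ be a second triple, with associated $M',E',\Delta'$. The triples are *profinitely isomorphic* if there are an isomorphism $\varphi:\widehat\pi\to\widehat{\pi}'$ of profinite completions, a unit $v\in\widehat{\mathbb Z}^\times$ and a matrix $B\in\mathrm{GL}_N(\widehat O)$ such that
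$$\widehat\alpha(g)=\widehat\alpha'(\varphi g)^v,\qquad \widehat\rho(g)=B^{-1}\widehat\rho'(\varphi g)B\qquad(g\in\widehat\pi).\tag{1}$$

**The degree $i$.** For $i=0,1$ we assume nothing more. For $i\ge2$ we assume that both groups satisfy the following condition.

> **(G)** The group $\pi$ is of type $FP_i$, and $H_i(\pi;A)\to H_i(\widehat\pi;A)$ is bijective for every finite $\pi$-module $A$.

This holds in all degrees for groups of type $FP_\infty$ that are good in Serre's sense, such as knot groups. The comparison between discrete and continuous homology is used tacitly in [U2, §5]. It cannot be omitted: without it the theorem is false for every $i\geq2$, even for groups with finite classifying spaces (§6).

### 1.2 The theorem

Write $\mathrm{Nr}$ for the norm from $F[t^{\pm1}]$ to $\mathbb Q[t^{\pm1}]$. Two real Laurent polynomials have the same *Hillar class* if, up to units, they are $f(t)g(t)$ and $f(t)g(t^{-1})$ for some $f,g\in\mathbb R[t^{\pm1}]$. Square brackets denote unordered tuples.

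**Theorem 1** (Ueki [U2, Theorem 1.2]). *Suppose that $\Delta$ is defined, with roots $\xi_1,\dots,\xi_d$. The profinite isomorphism class of $(\pi,\alpha,\rho)$ determines the following.*

1. *The Hillar class of $\mathrm{Nr}\,\Delta$, and its Euclidean and $p$-adic Mahler measures. If $\Delta$ is reciprocal, it determines $\mathrm{Nr}\,\Delta$ itself.*

2. *The set of primes $p$ such that $|\xi_j|_p=1$ for all $j$, which contains almost all primes, and the following data for each such $p$. Let $\zeta_j$ be the root of unity of order $l_j$ prime to $p$ with $|\xi_j-\zeta_j|_p<1$, and put $m=\operatorname{lcm}(l_j)$. The data are*
$$[l_j]_j,\qquad \bigl\{[(\xi_j/\zeta_j)^w]_j : w\in\mathbb Z_p^\times\bigr\},\qquad \bigl\{[\zeta_j^u]_j : u\in(\mathbb Z/m)^\times\bigr\}.$$
*For every such $p$, the exponents $(u,w)$ relating two isomorphic triples can be taken to be the image of the same element $v$ of (1).*

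Part 1 is understood up to the choice of the generator $\Delta$; §5 makes this precise.

### 1.3 Previous proofs

Ueki proves the two parts separately. For part 1 he cancels cyclotomic factors in the completed group ring $\widehat O[[t^{\widehat{\mathbb Z}}]]$, using a non-zero-divisor lemma. He then takes norms, compares cyclic resultants, and applies Hillar's classification [Hil] of polynomials with the same absolute cyclic resultants, which extends a theorem of Fried [F]. For part 2 he uses a character decomposition, the Iwasawa isomorphism and $p$-adic Weierstrass preparation.

The strongest later result I know on the underlying algebraic problem is due to Hanany [Ha, Corollary 1.5]. Suppose that $f,g\in\mathbb Z[t^{\pm1}]$ satisfy $(f(t))=(g(t^v))$ in $\widehat{\mathbb Z}[[t^{\widehat{\mathbb Z}}]]$, and that one of them has a root that is not a root of unity. He proves that $v=\pm1$ and $f(t)\doteq g(t^{\pm1})$. His proof combines three inputs:

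- Ueki's lemma [U1, Lemma 3.6], which rests on Fried's theorem;
- an argument of Liu [L2], which rests on Mahler's $p$-adic transcendence theorem [M];
- Schinzel's theorem on primitive divisors [S1].

The passage from homology to ideals of completed group rings has also been developed by Liu [L1] and, in several variables, by Cheetham-West, Ma, Ueki and Yao [CMUY].

### 1.4 What is new

We deduce Theorem 1 from the following statement. Our proof uses none of the results in §1.3.

**Theorem 2.** *Suppose that (1) holds and that $\Delta$ is defined. Then $\Delta'$ is defined, and:*

* **(a)** *If $v=\pm1$, then $\Delta'(t)\doteq\Delta(t^v)$.*
* **(b)** *If $v\ne\pm1$, then every root $\xi_j$ of $\Delta$ is a root of unity, and for some $c\in O$,*
$$\Delta\doteq c\prod_j(t-\xi_j),\qquad \Delta'\doteq c\prod_j(t-\xi_j^{\,v}).$$

This is sharper than Theorem 1. For example, it determines $\mathrm{Nr}\,\Delta$ up to the single substitution $t\mapsto t^{-1}$, whereas a Hillar class allows the factors to be inverted independently.

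For principal ideals over $\mathbb Z$, the dichotomy is Hanany's. The main contribution here is the proof, which makes two simplifications.

First, a size comparison shows that $v$ is an integer. If a root $\xi$ of $\Delta$ is not a root of unity, there is a polynomial $f\neq0$ such that $\xi^n-1$ divides $f(\xi^a)$ whenever $a\equiv v\pmod n$. The pigeonhole principle lets us make $|a|/n$ small, and this forces $f(\xi^a)=0$.

Second, we never have to recover roots, multiplicities or constant factors from a completed ring. We write down a candidate for $E'$ and check it in the finite rings $\Lambda/(n,t^n-1)$. This needs no cancellation, and hence no study of zero divisors.

## 2. An arithmetic lemma

Let $K$ be a number field, $T$ a finite set of places containing the archimedean ones, and $R$ the ring of $T$-integers.

**Lemma 3.** *Let $\xi\in R^\times$ have infinite order, let $0\ne f\in R[t]$, and let $v\in\widehat{\mathbb Z}$. Suppose that $\xi^n-1$ divides $f(\xi^a)$ in $R$ for all integers $n\ge1$ and $a\equiv v\pmod n$. Then $v\in\mathbb Z$.*

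This is a variant of a known case of Skolem's exponential local-global principle; see Schinzel [S2] and Bartolome, Bilu and Luca [BBL]. I claim no novelty for the statement, and working modulo divisors of $\xi^n-1$ is standard in that subject. The point is that it has the following direct proof.

*Proof.* Normalize the absolute values of $K$ so that the product formula holds, and put $\|x\|=\prod_{\nu\in T}|x|_\nu$. This function is multiplicative and is at least $1$ on $R\setminus\{0\}$. Hence, for $x,y\in R$,
$$x\mid y\ \text{ and }\ \|y\|<\|x\|\quad\Longrightarrow\quad y=0.\tag{2}$$

Put $h=\prod_{\nu\in T}\max(1,|\xi|_\nu)$. We have $h>1$. Otherwise $\xi$ would be an algebraic integer with all conjugates in the closed unit disc, and so a root of unity by Kronecker's theorem.

*Upper bound.* Let $s=\deg f$. Since $\|\xi\|=1$, we have $\prod_{\nu\in T}\max(1,|\xi^a|_\nu)=h^{|a|}$ for all $a\in\mathbb Z$. The triangle inequality therefore gives a constant $\kappa$ with
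$$\|f(\xi^a)\|\le \kappa\,h^{s|a|}\qquad(a\in\mathbb Z).\tag{3}$$

*Lower bound.* Let $T_1=\{\nu\in T:|\xi|_\nu=1\}$. The powers of $\xi$ lie in the compact group $\prod_{\nu\in T_1}\{x\in K_\nu:|x|_\nu=1\}$. Choose a convergent subsequence $\xi^{j_1},\xi^{j_2},\dots$ whose gaps $j_{k+1}-j_k$ tend to infinity, and let $r$ run through the numbers $1+j_{k+1}-j_k$. Then $r\to\infty$, and $\xi^r\to\xi$ at every place of $T_1$. Thus, for each fixed integer $e\geq1$,
$$\frac{\|\xi^{er}-1\|}{h^{er}}=\prod_{\nu\in T}\frac{|\xi^{er}-1|_\nu}{\max(1,|\xi|_\nu)^{er}}\ \longrightarrow\ \prod_{\nu\in T_1}|\xi^e-1|_\nu>0,\tag{4}$$
because the factors with $\nu\notin T_1$ tend to $1$.

*Pigeonhole.* Fix $m\ge1$. For each $r$, put $q=(s+1)!\,mr$ and choose an integer $b\equiv v\pmod q$. Two of the $s+2$ numbers $0,b/q,\dots,(s+1)b/q$ have fractional parts within $1/(s+1)$ of each other. So there are integers $k,j$ with
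$$1\le k\le s+1,\qquad |kb/q-j|\le \frac1{s+1}.$$
Put $n=q/k$ and $a=b-jn$. Then
$$m\mid n,\qquad a\equiv v\pmod n,\qquad |a|\le\frac n{s+1}.$$

As $r$ varies, the integer $n/r$ takes at most $s+1$ values. By (4), the ratio $\|\xi^n-1\|/h^n$ stays bounded away from zero as $r\to\infty$. By (3),
$$\|f(\xi^a)\|/h^n\le\kappa\, h^{-n/(s+1)}\longrightarrow0.$$
For large $r$, the hypothesis and (2) now give $f(\xi^a)=0$.

So for every $m$, the element $v$ is congruent modulo $m$ to a member of $Z=\{a\in\mathbb Z:f(\xi^a)=0\}$. The set $Z$ is finite, since the powers of $\xi$ are distinct. It is therefore closed in $\widehat{\mathbb Z}$, and $v\in Z$. ∎

## 3. Fitting ideals in finite quotients

For $n\ge1$, put
$$I_n=(n,t^n-1)\subset\Lambda,\qquad \Lambda_n=\Lambda/I_n.$$
The finite rings $\Lambda_n$ form an inverse system under divisibility of $n$. We need three standard facts.

**(A)** *Every ideal of finite index contains some $I_n$. Maximal ideals have finite index, and so do products of ideals of finite index.*

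For the first claim, take $n$ divisible by the characteristic of the quotient and by the order of $t$ in it. The second is the Nullstellensatz for the finitely generated $\mathbb Z$-algebra $\Lambda$. The third holds because $I/IJ$ is finitely generated over $\Lambda/J$.

**(B)** *An ideal $J\subset\Lambda$ is determined by its images $J\Lambda_n$.*

Indeed, Krull's intersection theorem [AM, Chapter 10] gives $J=\bigcap_{\mathfrak m,k}(J+\mathfrak m^k)$, where $\mathfrak m$ runs over the maximal ideals. By (A), it follows that $J=\bigcap_n(J+I_n)$.

**(C)** *A nonzero ideal $E$ has divisorial hull $(\Delta)$ if and only if $E=\Delta J$ for an ideal $J$ of finite index.*

The ring $\Lambda$ is an integrally closed Noetherian domain. So $\widetilde E=(\Delta)$ means that $E=\Delta J$ with $J$ contained in no height-one prime [B, VII, §1]. The height-one primes of $\Lambda$ are exactly its nonzero non-maximal primes. The condition on $J$ therefore says that $J$ contains a product of maximal ideals. By (A), this is equivalent to having finite index.

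Now fix $v\in\widehat{\mathbb Z}^\times$. The substitution $t\mapsto t^v$ defines compatible $O$-algebra automorphisms of the rings $\Lambda_n$, all denoted by $\sigma$. Say that an ideal $J'$ **matches** an ideal $J$ if
$$\sigma(J'\Lambda_n)=J\Lambda_n\quad\text{for all }n.$$
Matching respects products of ideals. By (B), either ideal of a matching pair determines the other.

**Lemma 4.** *If (1) holds, then $E'$ matches $E$.*

This is a standard completion argument; compare [U2, §5] and [CMUY, §3]. We give it in full.

*Proof.* First, (G) is automatic for finitely generated groups when $i\le1$ [Se, I, §2.6]. By Pontryagin duality it suffices to compare cohomology. In degree $0$, use the density of $\pi$ in $\widehat\pi$. In degree $1$, a cocycle $\pi\to A$ is a homomorphism to the finite group $A\rtimes\operatorname{Aut}A$ lifting the action, so it extends uniquely to a continuous cocycle on $\widehat\pi$.

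For a finitely generated $\Lambda$-module $L$, put $\widehat L=\varprojlim L/I_nL$. This functor is exact. Indeed, given $L_0\subset L$ and $n$, the Artin–Rees lemma gives $k$ with $L_0\cap I_n^kL\subset I_nL_0$, and $I_n^k$ contains some $I_{n'}$ by (A). So the filtrations $L_0\cap I_nL$ and $I_nL_0$ define the same completion. Exactness follows because inverse limits of finite modules are exact. Completing the exact sequence
$$L^2\xrightarrow{(n,\ t^n-1)}L\longrightarrow L/I_nL\longrightarrow0$$
shows in particular that $\widehat L/I_n\widehat L=L/I_nL$.

Take a free resolution of $\mathbb Z$ over $\mathbb Z\pi$ that is finitely generated in degrees at most $i$, and tensor it with $\Lambda^N$. We obtain a complex
$$C:\quad C_{i+1}\to C_i\to C_{i-1}$$
with middle homology $H(C)=M$, and with $H(C/I_nC)=H_i(\pi;\Lambda_n^N)$. Since $\Lambda$ is Noetherian, we may replace $C_{i+1}$ by a finitely generated submodule with the same image in $C_i$. This changes none of these homology groups. Exactness and (G) give
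$$\widehat M=H(\widehat C)=\varprojlim H(C/I_nC)=\varprojlim H_i(\widehat\pi;\Lambda_n^N)\tag{5}$$
as modules over $\widehat\Lambda=\varprojlim\Lambda_n$. The same holds for $M'$.

By (1), the $\sigma$-semilinear bijections $\theta(x)=\sigma(x)B$ of $\Lambda_n^N$ satisfy
$$\theta(x\cdot\varphi g)=\theta(x)\cdot g,$$
with the primed action on the left and the unprimed action on the right. They are compatible as $n$ varies. By (5), they induce a $\sigma$-semilinear isomorphism $\widehat M'\to\widehat M$. The automorphism $\sigma$ preserves $I_n\widehat\Lambda=\ker(\widehat\Lambda\to\Lambda_n)$, so we obtain $\sigma$-semilinear isomorphisms
$$M'/I_nM'\longrightarrow M/I_nM.$$

Fitting ideals commute with base change. Hence $\operatorname{Fitt}_kM'$ matches $\operatorname{Fitt}_kM$ for every $k$. By (B), one of these is zero exactly when the other is. So the first nonzero ones match. ∎

## 4. Proof of Theorem 2

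By Lemma 4, $E'$ is the unique ideal that matches $E$. By (C), we can write $E=\Delta J$ with $J$ of finite index.

**Case (a): $v=\pm1$.** Here $\sigma$ is induced by the automorphism $t\mapsto t^v$ of $\Lambda$, whose square is the identity. So $\sigma(E)$ matches $E$, and
$$E'=\sigma(E)=\Delta(t^v)\,\sigma(J).$$
Now apply (C).

**Case (b): $v\neq\pm1$.** Suppose that a root $\xi$ of $\Delta$ has infinite order. Choose a ring $R$ of $T$-integers in $F(\xi)$ containing $O$ and $\xi^{\pm1}$. Choose a nonzero $f\in E'\cap O[t]$.

For $n\geq1$, the ring $R/(\xi^n-1)$ is finite. By (A), the evaluation map
$$\Lambda\to R/(\xi^n-1),\qquad t\mapsto\xi,$$
factors through $\Lambda_{n'}$ for some multiple $n'$ of $n$. It kills $E\subset(\Delta)$, so it kills $\sigma(f)\in E\Lambda_{n'}$. This says that $\xi^n-1$ divides $f(\xi^a)$ whenever $a\equiv v\pmod n$. Lemma 3 gives $v\in\mathbb Z\cap\widehat{\mathbb Z}^\times=\{\pm1\}$, a contradiction.

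Thus all the roots $\xi_j$ are roots of unity. Put
$$P=\prod_j(t-\xi_j),\qquad P'=\prod_j(t-\xi_j^{\,v}).$$
Then $\Delta\doteq cP$, where $c\in O$ is the leading coefficient of $\Delta$. The coefficients of $P$ are algebraic integers in $F$, so $P\in O[t]$. On the $\xi_j$, the exponent $v$ acts as a positive integer, so $P'\in O[t]$ by the theorem on symmetric polynomials.

We claim that $(P')$ matches $(P)$. Given $n$, choose positive integers $a\equiv v$ and $b\equiv v^{-1}$ modulo both $n$ and the orders of all the $\xi_j$. Factor by factor,
$$P(t)\ \Big|\ \prod_j\bigl(t^a-\xi_j^a\bigr)=P'(t^a),\qquad P'(t)\ \Big|\ \prod_j\bigl(t^b-(\xi_j^{\,v})^b\bigr)=P(t^b).$$
These divisibilities hold in $O[t]$, because $P$ and $P'$ are monic. In $\Lambda_n$ they say that $\sigma(P')\in(P)$ and $\sigma^{-1}(P)\in(P')$. This proves the claim.

Finally, choose $n_0$ with $I_{n_0}\subset J$, and let $J'\subset\Lambda$ be the preimage of $\sigma^{-1}(J\Lambda_{n_0})$. Then $J'$ has finite index and matches $J$. Indeed, the required equality holds for multiples of $n_0$ by taking preimages, and then for all $n$ by taking images.

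Therefore $cP'J'$ matches $cPJ=E$. By uniqueness, $E'=cP'J'$. By (C), $\Delta'$ is defined and $\Delta'\doteq cP'$. ∎

*Remark.* This section used only that $E'$ matches $E$. Applied to principal ideals, it proves Hanany's result quoted in §1.3 over every ring $O_{F,S}$.

## 5. Proof of Theorem 1

**Part 1.** We show that for every choice of the generator $\Delta$, the generator $\Delta'$ can be chosen so that
$$(\mathrm{Nr}\,\Delta')(t)=(\mathrm{Nr}\,\Delta)(t^{\varepsilon})\quad\text{for some }\varepsilon\in\{\pm1\},\tag{6}$$
with $\varepsilon=1$ if $\Delta$ is reciprocal.

In case (a), take $\Delta'=\Delta(t^v)$, or $\Delta'=\Delta$ if $\Delta$ is reciprocal.

In case (b), write $\Delta=ct^kP$ and take $\Delta'=ct^kP'$. The polynomial $\mathrm{Nr}\,P$ is a product of cyclotomic polynomials, and the roots of $\mathrm{Nr}\,P'$ are the $v$-th powers of its roots. Raising to the power $v$ permutes the primitive roots of unity of each order. So $\mathrm{Nr}\,P'=\mathrm{Nr}\,P$, and (6) holds with $\varepsilon=1$.

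Equation (6) gives equality of the Hillar classes, and equality of the norms in the reciprocal case. The Euclidean and $p$-adic Mahler measures of $g=\sum g_kt^k$ are
$$\exp\Bigl(\frac1{2\pi}\int_{|z|=1}\log|g(z)|\,|dz|\Bigr)\qquad\text{and}\qquad\max_k|g_k|_p.$$
The second expression agrees with the Jensen formula in [U2, §11.1] by Gauss's lemma. Both are invariant under $t\mapsto t^{-1}$, so the Mahler measures agree.

The two norms in (6) also have the same content. Hence these equalities persist if both are rescaled to integral polynomials with content prime to $S$, as in [U2, §11.2].

**Part 2.** By Theorem 2, the roots of $\Delta'$ are $\xi_1^a,\dots,\xi_d^a$ for a nonzero integer $a$ independent of $p$. In case (a), take $a=v$. In case (b), take any positive $a$ congruent to $v$ modulo the orders of all the $\xi_j$.

We have $|\xi_j^a|_p=1$ if and only if $|\xi_j|_p=1$, so the two sets of primes agree. They contain almost all primes, since a nonzero algebraic number is a unit at almost all places.

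For such a prime $p$, write $\xi_j=\zeta_j\eta_j$, where $\zeta_j$ has finite order prime to $p$ and $|\eta_j-1|_p<1$. This decomposition is unique, so the corresponding factors of $\xi_j^a$ are
$$\zeta_j'=\zeta_j^a=\zeta_j^u,\qquad \eta_j'=\eta_j^a=\eta_j^w,\tag{7}$$
where $(u,w)$ is the image of $v$ in $(\mathbb Z/m)^\times\times\mathbb Z_p^\times$. In case (a), the replacement of $a$ by $u$ and $w$ is immediate. In case (b), it is valid because the orders of $\zeta_j$ and $\eta_j$ are the prime-to-$p$ part and the $p$-part of the order of $\xi_j$.

Since $u$ is a unit, $\zeta_j'$ has order $l_j$. By (7), the tuples $[\zeta_j']_j$ and $[\zeta_j]_j$ have the same $(\mathbb Z/m)^\times$-orbit, and the tuples $[\eta_j']_j$ and $[\eta_j]_j$ have the same $\mathbb Z_p^\times$-orbit. These orbits are the two families in the theorem. ∎

## 6. Sharpness

The examples in this section are not used in the proofs.

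**Both ambiguities in Theorem 2 occur.** Replacing $\alpha$ by $g\mapsto\alpha(g)^{-1}$ realizes $t\mapsto t^{-1}$.

For (b), let $\zeta\in O$ be a root of unity and let $v\in\widehat{\mathbb Z}^\times$ be arbitrary. Take $\pi=\pi'=\langle x\rangle\cong\mathbb Z$, with
$$\alpha(x)=\alpha'(x)=t,\qquad \rho(x)=\zeta^{-1},\qquad \rho'(x)=\zeta^{-v}.$$
Then (1) holds with $\varphi(x)=x^{1/v}$. In degree $0$ we have $\Delta\doteq t-\zeta$ and $\Delta'\doteq t-\zeta^v$.

**Condition (G) cannot be dropped for $i\ge2$.** Higman's group $G$ is infinite and has no nontrivial finite quotient [Hig]. It is acyclic and has a finite classifying space [DV]. In particular it is torsion-free, so it contains $\mathbb Z$. Form the double
$$D=G^{i-1}*_{\mathbb Z^{i-1}}G^{i-1}.$$
This group has a finite classifying space. It is generated by copies of $G$, so $\widehat D=1$. The Mayer–Vietoris sequence gives
$$H_i(D;\mathbb Z)\cong H_{i-1}(\mathbb Z^{i-1};\mathbb Z)=\mathbb Z.$$

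Take $\pi=D\times\mathbb Z$ and $\pi'=\mathbb Z$, with their projections to $\mathbb Z$ and the trivial rank-one representations over $O=\mathbb Z$. The two triples are profinitely isomorphic. In degree $i$, however, $\Delta\doteq t-1$ and $\Delta'\doteq1$, so both parts of Theorem 1 fail.
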